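\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{A classification of local electromagnetic dualities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine which compact duality groups can act locally on the fields of a Lorentz covariant free lagrangian, allowing any finite number of auxiliary fields and derivatives. For $N$ photons of positive energy they are exactly the subgroups of $U(N)$ conjugate to subgroups of $O(N)$. We also solve the case of indefinite energy. Without covariance, a local Heaviside rotation of positive energy photons still forces spurious degeneracies of the kinetic operator.
\end{abstract}

A duality of a gauge theory is most useful when it acts locally on the variables of the lagrangian, for then it has a Noether current and guides the choice of interactions. This is hard to arrange even in the oldest example. The vacuum Maxwell equations ($c=1$),
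\begin{equation}
\nabla\wedge{\bf E}=-\frac{\partial{\bf B}}{\partial t},\qquad
\nabla\wedge{\bf B}=\frac{\partial{\bf E}}{\partial t},\qquad
\nabla\cdot{\bf E}=\nabla\cdot{\bf B}=0,
\label{max}
\end{equation}
are invariant under the Heaviside rotation, generated by
\begin{equation}
\delta{\bf E}=-{\bf B},\qquad \delta{\bf B}={\bf E}.
\label{hea}
\end{equation}
It multiplies the two helicities by opposite phases. For $N$ free photons it is the centre of a duality group $U(N)$ \cite{gz}, which acts on the $N$ amplitudes of helicity $+1$. On the usual potential the rotation is non-local \cite{dt}.

Each known remedy has a price. One may give up manifest Lorentz covariance \cite{zw,ss}, or use infinitely many fields \cite{inf}. One may add a scalar whose gradient must not vanish \cite{pst,mk}, a method recently extended to linearized gravity \cite{cjm}. One may accept a decoupled field of negative energy \cite{sen,van}, or a multiplier obeying Maxwell equations of its own \cite{com,chs}. Galv\~ao and Mignaco \cite{gm} kept locality, covariance and positive energy by adding a second photon. With $F=dA$ and $F'=dW$, and without sources, their lagrangian and symmetry are
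\begin{equation}
{\cal L}=-\tfrac14F_{\mu\nu}F^{\mu\nu}-\tfrac14F'_{\mu\nu}F'^{\mu\nu},\qquad
\delta A=-W,\quad \delta W=A .
\label{gm}
\end{equation}
They concluded that a consistent duality needs an enlarged physical system.

These works study particular lagrangians. The closest general statement is that of Marcus and Schwarz \cite{ms}, who argued that a chiral form has no manifestly covariant action; see \cite{em} for the present state of that problem. The Weinberg--Witten theorem \cite{ww} does not decide the question, since the current need not be gauge invariant, as (\ref{gm}) shows. We know of no earlier result that says which duality groups are possible when the auxiliary fields are arbitrary.

In this article we answer that question for free fields. We first show that every covariant lagrangian has a hidden parity, which constrains its massless spectrum for all integer spins and all even dimensions $D\geq4$ (statement A). For photons this gives necessary and sufficient conditions on the duality group, one of them a condition modulo two (statement B). Finally we show that an obstruction remains when covariance is dropped (statement C).

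Let us begin with the most general real, local, translation invariant quadratic action for a bosonic field $\phi$ with values in a finite dimensional real space $V$. On waves $u\,e^{-ip\cdot x}$ its field equations read $K(p)u=0$. The matrix $K$ is a polynomial of any degree, and for real $p$
\begin{equation}
K(p)^\dagger=K(p),\qquad \overline{K(p)}=K(-p).
\end{equation}
Our metric has $p^2>0$ for timelike $p$. Gauge symmetries are the polynomial vectors $r(p)$ with $Kr\equiv0$. Their values at $p$ form a space $\Gamma(p)$, and the physical modes are
\begin{equation}
H(p)=\ker K(p)/\Gamma(p).
\end{equation}
If $\gamma$ is the generic dimension of $\ker K$, then $\dim\Gamma(p)\leq\gamma\leq\dim\ker K(p)$. For a null momentum $k\neq0$ and $u,v\in\ker K(k)$, put
\begin{equation}
Q(u,v)=\frac{1}{2k^0}\,u^\dagger\frac{\partial K}{\partial p^0}(k)\,v .
\end{equation}
Differentiating $Kr=0$ shows that $Q$ is a hermitian form on $H(k)$. The mean energy density of the wave ${\rm Re}(u\,e^{-ik\cdot x})$ is $\frac12(k^0)^2Q(u,u)$, so positive energy means $Q>0$.

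We assume throughout only that $Q$ is non-degenerate, and call such actions {\it regular}. This excludes dipole ghosts. Indeed, if $Q(\cdot,u)=0$, then $(\partial K/\partial p^0)u=-K(k)w$ for some $w$, and $(w-itu)e^{-ik\cdot x}$ is a solution growing in time. Nothing is assumed about massive modes.

In all cases below $K$ has constant rank along the light cone. Each $v\in\ker K(k)$ then extends to a smooth field of kernel vectors along the cone, so the tangential derivatives of $K$ vanish between kernel vectors. Hence, for every vector $n$,
\begin{equation}
u^\dagger\,n^\mu\frac{\partial K}{\partial p^\mu}(k)\,v=2(n\cdot k)\,Q(u,v).
\label{der}
\end{equation}
In other words, $K=p^2Q$ on the physical modes to first order.

Our tool is the standard crossing rule for eigenvalues \cite{rs}, which we need with a symmetry group. Let $B_s$ be a smooth family of hermitian or real symmetric forms on spaces $F_s$, preserved by a compact group whose action is smooth in $s$. Suppose that $dB/ds$ is non-degenerate on $Z=\ker B_0$. Split $Z$ into invariant subspaces $Z^\pm$ on which this derivative is positive and negative. An invariant scalar product turns $B_s$ into a self-adjoint operator, with positive spectral subspace $F_s^+$. The eigenvalues that are non-zero at $s=0$ keep their signs. The others belong to a subspace close to $Z$, on which $B_s=s\,dB/ds+O(s^2)$. Representations of a compact group do not change under deformation, so for small $s>0$
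\begin{equation}
F^+_{s}\cong F_0^+\oplus Z^+,\qquad F^+_{-s}\cong F_0^+\oplus Z^- ,
\label{cross}
\end{equation}
and $B_{\pm s}$ is non-degenerate. The representation $F_s^+$ does not depend on the scalar product, because all maximal positive invariant subspaces are complements of any one maximal non-positive invariant subspace.

A first consequence is that the gauge modes are smooth near the cone. Choose gauge symmetries $r_1,\dots,r_m$ whose values at $k$ form a basis of $\Gamma(k)$. Apply the rule to $K$, modulo their span, along the $p^0$ direction. It gives nearby momenta with $\dim\ker K=m$, so $m=\gamma$. Therefore the $r_i(p)$ form a basis of $\Gamma(p)$ for all $p$ near $k$.

We turn to symmetries. A real differential operator with constant coefficients has a polynomial symbol $M(p)$ with $\overline{M(p)}=M(-p)$. We call it a {\it local symmetry} if
\begin{equation}
KM=(M^\sharp)^\dagger K
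\label{sym}
\end{equation}
for another such operator $M^\sharp$. This asks only that the field equations be carried into their own consequences. Infinitesimal symmetries of the action are the case $M^\sharp=-M$. Taking the adjoint of (\ref{sym}) shows that $M^\sharp$ is a local symmetry too. Both preserve $\ker K$ and $\Gamma$, and so act on $H(k)$. Differentiating (\ref{sym}) between kernel vectors gives
\begin{equation}
Q(u,Mv)=Q(M^\sharp u,v).
\label{adj}
\end{equation}

The action is {\it covariant} if $V$ carries a tensor representation $\rho$ of the connected Lorentz group and
\begin{equation}
\rho(\Lambda)^TK(\Lambda p)\rho(\Lambda)=K(p).
\label{cov}
\end{equation}
Self-dual tensors and $\epsilon$ symbols are allowed, and parity is not assumed. An {\it internal transformation} is a family of linear maps of the spaces $H(k)$, with $k$ on the future cone, that commutes with the Lorentz group. Duality rotations are of this kind. We call it {\it local} if some local symmetry induces it. A {\it local group} is a compact group acting continuously by local internal transformations that preserve $Q$.

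This notion is deliberately wide. The operators $M$ may contain derivatives, need not be covariant, and need obey the group law only on the physical modes. An internal transformation is fixed by its value at one $k$, so the local ones form a finite dimensional real algebra. This algebra is closed under limits and exponentials. For a connected group it is therefore enough that the generators be local.

Now fix a future null vector $k$, and a null vector $l$ with $2k\cdot l=1$. Let $SO(D-2)$ rotate the directions orthogonal to both. Given a local group $G$, split $H(k)$ into subspaces $H^\pm$ of positive and negative energy, invariant under $SO(D-2)\times G$.

\medskip
\noindent{\bf (A)} {\it Let $G$ be a local group of a regular covariant action in even dimension $D\geq4$. Then there are finite dimensional real representations $Y_1,Y_2$ of $O(D-2)\times G$ such that, as representations of $SO(D-2)\times G$,}
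\begin{equation}
H^+\oplus(Y_2\otimes\mathbb C)\;\cong\;H^-\oplus(Y_1\otimes\mathbb C).
\label{main}
\end{equation}

The proof has four steps. First, we may take the symmetries to be covariant. Let $m\neq0$ be a local internal transformation. Consider the pairs $(M,M^\sharp)$ that satisfy (\ref{sym}), have degree below a large fixed bound, and induce a real multiple of $m$. They form a finite dimensional representation of the Lorentz group under $M(p)\mapsto\rho(\Lambda)M(\Lambda^{-1}p)\rho(\Lambda)^{-1}$. The pairs inducing zero form an invariant subspace, and the quotient is the trivial one dimensional representation. By complete reducibility, an invariant pair induces $m$. Thus
\begin{equation}
M(\Lambda p)\rho(\Lambda)=\rho(\Lambda)M(p),
\label{covm}
\end{equation}
and likewise for $M^\sharp$.

Second, we make everything real, by the argument familiar from the PCT theorem. Equations (\ref{cov}) and (\ref{covm}), like the conditions for $V$ to be invariant, are polynomial in $\Lambda$. They therefore hold on the connected complex group $SO(D,\mathbb C)$. In particular they hold, with real $\rho(\Lambda)$, for every real Lorentz transformation of determinant one, even if it reverses time. Since $D$ is even, $\Lambda=-1$ is such a transformation. The antilinear involution $Cu=\rho(-1)\bar u$ then satisfies, at each real $p$,
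\begin{equation}
(Cu)^\dagger K(p)\,Cv=\overline{u^\dagger K(p)v},\qquad CM(p)=M(p)C .
\end{equation}
It commutes with the real matrices $\rho(\Lambda)$, and it takes gauge symmetries to gauge symmetries. We may thus work on the real space $V'$ of vectors fixed by $C$, where $K(p)$ is a real symmetric form. The corresponding real spaces $\Gamma'(p)$ and $H'$ have complexifications $\Gamma(p)$ and $H(k)$.

Third, we construct the hidden parity. The line $p_s=k+sl$ has $p_s^2=s$ and crosses the cone at $k$. Let $e_1,\dots,e_{D-2}$ be an orthonormal transverse basis. For $s\neq0$ define
\begin{equation}
P_s\,k=s\,l,\qquad P_s\,l=k/s,\qquad P_s\,e_1=-e_1,\qquad P_s\,e_j=e_j\quad(j>1).
\end{equation}
For either sign of $s$ this is a real Lorentz transformation of determinant one that fixes $p_s$. Together with the rotations it generates a copy of $O(D-2)$. By the second step this group preserves $K(p_s)$ and $\Gamma'(p_s)$, and it commutes with every covariant $M(p_s)$. Note that $P_s$ has no limit on the cone. We shall use it only on the two sides.

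Fourth, we make $G$ act exactly off the cone. Write $m_g$ for its action on $H'$. Let $\cal R$ be the finite dimensional space of real functions on $G$ spanned by the matrix elements of $m_g$, with the scalar product of the normalized Haar measure. It carries the commuting orthogonal actions
\begin{equation}
(L_gf)(x)=f(g^{-1}x),\qquad (R_gf)(x)=f(xg).
\end{equation}
On $H'\otimes\cal R$, viewed as a space of functions from $G$ to $H'$, the operator
\begin{equation}
\pi=\int_G dg\;m_g\otimes R_g
\end{equation}
is a projector, self-adjoint for $Q\otimes1$. Its range consists of the functions $f_u(x)=m_x^{-1}u$. The map $u\mapsto f_u$ preserves $Q$, commutes with rotations and turns $m_g$ into $L_g$. So the range of $\pi$ is a copy of $H'$.

An integral lies in the linear span of the values of its integrand. Hence $\pi=\sum_ic_i\,m_{g_i}\otimes R_{g_i}$, a finite sum with real coefficients. Choose covariant pairs $(M_i,M_i^\sharp)$ inducing $m_{g_i}$, and set
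\begin{equation}
T(p)=\tfrac12\sum_ic_i\left[M_i(p)\otimes R_{g_i}+M_i^\sharp(p)\otimes R_{g_i}^{-1}\right].
\end{equation}
By (\ref{sym}), $T$ is self-adjoint for $K\otimes1$. By (\ref{adj}), it induces $\pi$. It is covariant and commutes exactly with every $L_g$.

Let $T(p_s)$ act on the smooth family of spaces $(V'/\Gamma'(p_s))\otimes\cal R$. Take a small closed disc about $1$ containing no eigenvalue of $T(k)$ other than $1$, and let $\Pi_s$ be the spectral projector for the eigenvalues in that disc. For small $s$ it is smooth in $s$. For each $s$ it is a real polynomial in $T(p_s)$, so its range $F_s$ is orthogonal to its kernel with respect to $K(p_s)\otimes1$.

Let $B_s$ be the restriction of this form to $F_s$. By that orthogonality, $\ker B_0$ is the range of $\pi$, which is $H'$. By (\ref{der}), $dB/ds=Q$ there. The group $SO(D-2)\times G$ acts smoothly on the family, with $G$ acting through $L_g$. Rule (\ref{cross}) now gives, for small $s>0$,
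\begin{equation}
H'^+\oplus F^+_{-s}\;\cong\;H'^-\oplus F^+_{s}.
\end{equation}
By the third step, the larger group $O(D-2)\times G$ acts on each of $F_{\pm s}$ and preserves $B_{\pm s}$. We may therefore choose $F^+_{\pm s}$ invariant under it. Taking $Y_1=F_s^+$ and $Y_2=F_{-s}^+$ proves (A).

We can now classify dualities in four dimensions. Let $U_h^\pm$ be the part of $H^\pm$ of helicity $h\geq1$. For an irreducible complex representation $\tau$ of $G$, let $n_h(\tau)$ be its multiplicity in $U_h^+$ minus its multiplicity in $U_h^-$.

\medskip
\noindent{\bf (B)} {\it For every local group of a regular covariant action in $D=4$, and every $h\geq1$,}
\begin{equation}
n_h(\tau)=n_h(\bar\tau)\ \ \mbox{\it for all }\tau,\qquad
n_h(\tau)\ \mbox{\it is even for pseudoreal }\tau .
\label{cond}
\end{equation}
{\it Conversely, let $U_1^\pm$ be finite dimensional unitary representations of a compact group $G$ that satisfy (\ref{cond}). Then they arise from a regular covariant action which has $G$ as a local group and describes only photons.}
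\medskip

To prove necessity, take the part of (\ref{main}) of helicity $h$. On $Y_i\otimes\mathbb C$, both complex conjugation and a reflection in $O(2)$ reverse the helicity. Their product is an antilinear involution of the helicity $h$ subspace that commutes with $G$. That subspace is thus the complexification of a real representation. Such complexifications are exactly the representations in which conjugate irreducibles have equal multiplicities and pseudoreal ones have even multiplicities. Subtracting the multiplicities for $Y_2$ from those for $Y_1$ gives (\ref{cond}).

For the converse, remove from $U_1^+$ and $U_1^-$ their largest common summand $U_0$. The remainders have multiplicities $\max(\pm n_1(\tau),0)$, so they are complexifications of real representations. Take real potentials $A_\pm$ in these two representations. Take also a complex potential $a_\mu$ in $U_0$, with electric and magnetic fields ${\bf e}$ and ${\bf b}$. Let $\boldsymbol\lambda$ be a complex multiplier in $U_0$ whose conjugate transforms dually to the self-dual tensor ${\bf e}-i{\bf b}$. Then
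\begin{equation}
{\cal L}=-\tfrac14F_{+\mu\nu}\cdot F_+^{\mu\nu}+\tfrac14F_{-\mu\nu}\cdot F_-^{\mu\nu}
+\left[\boldsymbol\lambda^\dagger\cdot({\bf e}-i{\bf b})+{\rm c.c.}\right]
\label{lag}
\end{equation}
is covariant and is invariant under $G$, which acts by constant matrices. The bracket is the abelian action of Chalmers and Siegel \cite{cs} plus its conjugate. With $X=i{\bf p}\wedge$ one has
\begin{equation}
{\bf e}-i{\bf b}=i\left[(p^0-X)\,{\bf a}-{\bf p}\,a^0\right].
\end{equation}
In the longitudinal and temporal components the only kernel vectors are pure gauge. On transverse components with $X=\pm|{\bf p}|$, the kinetic matrix of $({\bf a},\boldsymbol\lambda)$ is proportional to
\begin{equation}
(p^0\mp|{\bf p}|)\begin{pmatrix}0&-i\\ i&0\end{pmatrix}.
\end{equation}
On the future cone this gives two copies of $U_0$ of helicity $+1$, with opposite signs of $Q$. The conjugate fields supply helicity $-1$. Hence (\ref{lag}) is regular and has the required content, which proves (B).

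For positive energy $U_1^-=0$, and (\ref{cond}) says that $U_1^+$ is a real representation. Therefore {\it a subgroup of the duality group $U(N)$ of $N$ photons of positive energy is local in some covariant action for these photons if and only if it is conjugate to a subgroup of $O(N)$.} Auxiliary fields, higher derivatives and massive fields achieve nothing beyond what $N$ ordinary potentials give. For one photon only $\pm1$ survive, so even the discrete exchange ${\bf E}\to-{\bf B}$, ${\bf B}\to{\bf E}$ is excluded.

The condition modulo two has content of its own. For two photons each one-parameter subgroup of $SU(2)$ is allowed, being conjugate to $SO(2)$. The whole $SU(2)$ is forbidden, since the doublet is pseudoreal.

We also obtain the exact cost of a local Heaviside rotation. For $G=U(1)$, let $N_q^\pm$ count the photons of energy sign $\pm$ whose positive helicity amplitude has charge $q$. Normalize the charge so that (\ref{hea}) has $q=1$. Then (\ref{cond}) reads
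\begin{equation}
N_1^++N_{-1}^-=N_{-1}^++N_1^- .
\end{equation}
So $N$ photons rotating as in (\ref{hea}) need at least $N$ partners. For $N=1$ there are exactly two minimal spectra. In the first, the partner has positive energy and rotates the opposite way. This is the model (\ref{gm}), where the amplitudes of $A\pm iW$ have opposite charges. In the second, the partner rotates the same way and has negative energy, as in formulations of Sen's type \cite{sen,van}. The enlargement proposed in \cite{gm} is thus necessary, and its spectrum is the only minimal one of positive energy. The same counting constrains the duality of linearized gravity and of all higher integer spins.

In $D=4n+2\geq6$, with $G$ trivial, (A) says that mirror representations of $SO(D-2)$ have equal multiplicities when counted with the sign of the energy. A chiral form of positive energy therefore needs either an antichiral partner of positive energy or a chiral partner of negative energy. This proves the assertion of \cite{ms} for all regular actions, and extends it to every chiral tensor representation. It also shows that the wrong sign of Sen's extra chiral field cannot be avoided in this class.

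Let us finally drop covariance, and return to $D=4$.

\medskip
\noindent{\bf (C)} {\it Consider a quadratic action, not necessarily covariant, with a local symmetry $M$ such that $M^\sharp=-M$. Let $N\geq1$ pairs $({\bf E},{\bf B})$ be given by differential operators with constant coefficients acting on $\phi$. Suppose that, at every null $k\neq0$, these pairs identify $H(k)$ with the plane wave solutions of $N$ copies of (\ref{max}), that $Q>0$, and that $M$ acts as (\ref{hea}). Then every sufficiently small sphere $(p^0)^2+{\bf p}^2=\varepsilon^2$ contains a momentum off the light cone at which $K$ has less than its generic rank, so that $H(p)\neq0$. If $M$ contains no derivatives, this holds for every $\varepsilon>0$.}
\medskip

Suppose, to the contrary, that $K$ has generic rank at all non-null points of the sphere. The spaces $\ker K(p)$ at those points and $\Gamma(k)$ at the null points then form a smooth bundle of rank $\gamma$. We divide $V\otimes\mathbb C$ by it. The operator $T=-iM$ acts on the quotient and is self-adjoint for $K$.

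Take a small closed disc about $1$ containing no eigenvalue of $T(0)$ other than $1$. If $\varepsilon$ is small, or if $T$ is constant, the corresponding spectral projector of $T(p)$ is smooth on the whole sphere. Let $F$ be its range in the quotient bundle. As before, $F$ is orthogonal to the kernel of the projector, so $K$ is non-degenerate on $F$ off the cone. On the cone the kernel of $K$ in $F$ consists of the physical modes with $T=1$. By (\ref{hea}) these have ${\bf B}=-i{\bf E}$, and (\ref{max}) becomes
\begin{equation}
i\,{\bf n}\wedge{\bf E}=\pm{\bf E},\qquad {\bf n}={\bf p}/|{\bf p}|,
\label{hel}
\end{equation}
with the upper sign on the future cone and the lower sign on the past cone.

Equation (\ref{hel}) defines two complex conjugate line bundles over the sphere of directions ${\bf n}$. The map ${\bf E}\mapsto{\rm Re}\,{\bf E}$ identifies them with its tangent bundle, with opposite orientations. Their Chern numbers are therefore $2$ and $-2$, as is well known \cite{pq}. With a suitable orientation, the kernel bundle has Chern number $2N$ on the future cone and $-2N$ on the past cone.

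Write $p=\varepsilon(\cos\theta,\sin\theta\;{\bf n})$. Let $c(\theta)$ be the Chern number of the positive subbundle of $K$ in $F$, over the two-sphere of fixed $\theta$. It can change only on the cones, at $\theta=\pi/4$ and $3\pi/4$. It vanishes in both timelike regions, because there the bundle extends over a three dimensional ball. Call $c_0$ its value in the spacelike region. The rank of $K$ is constant on the cone, so (\ref{der}) applies. Since $Q>0$, the kernel bundle joins the positive subbundle on the timelike side of each cone and the negative one on the spacelike side. Crossing the two cones gives
\begin{equation}
0=c_0+2N,\qquad 0=c_0-2N .
\end{equation}
This contradiction proves (C).

The result is sharp. Since $K(-p)=\overline{K(p)}$, the exceptional momenta come in opposite pairs. For the Schwarz--Sen action \cite{ss}, the kinetic matrix on the spatial potentials with $T=1$ is proportional to $X(p^0-X)$. Off the cone its rank drops only on the line ${\bf p}=0$, which meets each sphere in exactly one pair. That line is a Dirac string in momentum space, and (C) shows that auxiliary fields cannot remove all such degeneracies.

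In conclusion, a regular free action cannot combine Lorentz covariance, finitely many fields and a local Heaviside rotation with the spectrum of Maxwell theory. The conditions (\ref{cond}) state exactly which photon spectra are possible instead. They also restrict non-linear theories. If a local covariant lagrangian is smooth near a Poincar\'e invariant solution, any local, translation invariant symmetry fixing that solution linearizes to one of the form (\ref{sym}). Statements (A) and (B) then apply to the small oscillations, whenever these are regular. The formulations of \cite{pst,mk,cjm} escape because they have the intended spectrum only on backgrounds that select a direction.

Both arguments have relatives elsewhere. The jump (\ref{cross}) is an analytic form of the residue map for equivariant Witt groups of quadratic forms \cite{bt}; what is special here is that $P_s$ enlarges the symmetry on both sides of the cone. The balance of Chern numbers in (C) follows the idea of the Nielsen--Ninomiya theorem \cite{nn}, although no lattice is involved.

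Our results are classical and concern finitely many bosonic fields. We have not treated dipole ghosts, or non-compact groups acting on modes of indefinite energy, and we have proved sufficiency only for photons. It would be interesting to know whether (\ref{main}) is the only obstruction for all tensor spectra in higher dimensions.

\end{document}
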